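# Memory and anticipation in the quasinormal ringing of the Vaidya metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time-dependent ringing frequency of scalar and electromagnetic perturbations of an accreting Vaidya black hole for large multipole number ℓ. The result holds for every smooth, bounded, nondecreasing mass function, with no restriction on the rate or amount of accretion, and with a proved error O(1/ℓ). It explains the "inertial" overshoot of the frequency found numerically by Abdalla, Chirenti and Saa. On the event horizon the overshoot occurs for every accretion process of finite duration, and it obeys a sharp bound. If the mass settles as $e^{-sv}$, the late-time overshoot appears at a universal value of $s$ times the final mass, lying between 0.107 and 0.117. Static observers outside the final photon sphere never see it. We also obtain the overtones, the linear response in closed form, and an exact formula for the onset of the effect at every finite ℓ.

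## I. Introduction

Quasinormal modes (QNM) are defined for stationary black holes [1]. Real black holes accrete, and one would like to know how their ringing follows the mass. The simplest exact setting for this question is the ingoing Vaidya metric

$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2m(v)}{r}. \tag{1}
$$

Early simulations found frequencies that follow the instantaneous mass [2]. Abdalla, Chirenti and Saa [3] then observed that, when the mass changes quickly, the frequency read on the horizon passes beyond its final value and relaxes back. They called this an inertial effect and proposed the heuristic onset condition $|m''|\gtrsim|{\rm Im}\,\omega|$. They left open the magnitude of the effect and its fate for overtones, for which they suggested a WKB treatment. The effect was later found for charged holes too [4].

Subsequent work has taken three directions. Mode mixing by absorption was studied in [5,6], and [6] gives an accurate phenomenological waveform for (1). For constant $m'$ the metric is conformally static, and its spectrum was computed in [7,8]. For variable $m'$, Yoo, Kimura, Ishibashi and Ohashi [9] applied an adiabatic approximation to the Penrose limit along the dynamical photon sphere [10] and compared it with simulations. To our knowledge, no frequency law with a controlled error has been given for a general $m(v)$, and the overshoot has not been derived.

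We obtain such a law here for large ℓ. In this regime an instantaneous frequency is well defined however fast the mass varies. We start from the known relation between QNM and the light rays that leave the photon sphere [11], in the form used by Dolan and Ottewill [12] for Schwarzschild. The new step is to label each ray by a mass $M$ that it remembers. This mass obeys a relaxation equation $\dot M=\gamma\,(m-M)$, which implies that the rays never cross. The horizon frequency is an explicit function of $M$, which lags behind the mass, and of the horizon radius, which anticipates it. Both effects lower the frequency, and together they produce the overshoot.

Section II treats the rays. Section III proves the frequency law and derives its consequences, including the result for finite ℓ. The last section states the limits of the analysis.

## II. The Vaidya metric and its critical light rays

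Let $m(v)$ be smooth and nondecreasing for $v\ge0$, with $m(0)=m_1>0$ and finite limit $m_2>m_1$. We write

$$
y=\frac1r,\qquad P=y^2-2my^3,\qquad \lambda(M)=\frac{1}{\sqrt{27}\,M},\qquad d(v)=m_2-m(v).
$$

The event horizon is the solution of $r_H'=f/2$ that tends to $2m_2$. It satisfies $2m(v)\le r_H(v)\le2m_2$, and we call $r\ge r_H(v)$ the exterior. The deficit $d_H=m_2-r_H/2$ obeys $d_H'=(d_H-d)/2r_H$ and is bounded. Hence

$$
d_H(v)=\int_v^\infty\frac{d(v')}{2r_H(v')}\exp\left[-\int_v^{v'}\frac{dv''}{2r_H}\right]dv'. \tag{2}
$$

This is the familiar teleological behavior of an event horizon [13]: it averages over the future mass.

Light rays with unit angular momentum are the characteristics of

$$
S_v+E=0,\qquad E=\frac{fp}{2}+\frac{1}{2r^2p},\qquad p=S_r>0. \tag{3}
$$

A dot denotes $d/dv$ along a ray. In terms of the angular velocity $\Omega=y^2/p$, Hamilton's equations give

$$
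\dot y=\frac{\Omega^2-P}{2},\qquad \dot\Omega=\Omega\,y\,(3my-1),\qquad E=\frac12\left(\Omega+\frac P\Omega\right),\qquad \dot E=-\frac{m'y^3}{\Omega}. \tag{4}
$$

For a constant mass $M$, the rays that leave the photon sphere have $E=\lambda(M)$. They form the invariant curve $\Omega=U(y,M)$, where

$$
U=\frac{\lambda(M)}{2}(q-1)^2(q+2),\qquad q=\sqrt{1+6My}. \tag{5}
$$

The photon sphere is at $q=\sqrt3$ and the horizon is at $q=2$. On this curve $\dot y=U\,[U-\lambda(M)]$, or

$$
\dot q=\frac{(q-1)^2(q+2)(q^2-3)}{36M}. \tag{6}
$$

The inner branch therefore falls in and the outer branch escapes. Equation (6) integrates to $v=MW(q)+{\rm const}$, with

$$
W(q)=\frac{6}{q-1}+4\ln\frac{q+2}{q-1}+\sqrt{27}\,\ln\left|\frac{q-\sqrt3}{q+\sqrt3}\right|. \tag{7}
$$

Differentiating (5), we find

$$
\frac{\partial\ln U}{\partial\ln y}=\eta,\qquad \frac{\partial\ln U}{\partial\ln M}=\eta-1,\qquad \eta=\frac{3(q+1)^2}{2q(q+2)}\in\left(\tfrac32,2\right). \tag{8}
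$$

Thus $U$ increases in both arguments. At fixed $y$ it runs from 0 to ∞ as $M$ does. For any ray of the time-dependent metric we may therefore *define* the remembered mass $M$ by $\Omega=U(y,M)$.

The vector field in (4) is the one for the constant mass $M$ plus $(m-M)(y^3,\,3y^2\Omega)$. The first part is tangent to the curve (5). Consequently $U_M\dot M=(m-M)(3y^2U-y^3U_y)$, and (4) becomes

$$
\dot y=\frac{U^2-P}{2},\qquad \dot M=\gamma\,(m-M),\qquad \gamma(y,M)=3My^2\,\frac{q^2+2q-1}{q^2+2q+3}. \tag{9}
$$

These equations are exact. The rate $\gamma$ is positive, increases with $y$, and equals $\lambda(M)$ at $r=3M$.

We consider the family of rays that start at $v=0$ from the radii $r_0\ge r_H(0)$ with $M=m_1$. This is the family that carries the ringing of the initial black hole.

**Proposition 1.** *These rays cover the exterior exactly once, and $\partial r/\partial r_0>0$. Moreover:*

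1. *$m_1\le M\le m(v)$ and $M<m_2$.*
2. *At fixed $v$, $M$ is nondecreasing in $y$.*
3. *$\dot r\ge0$ where $r\ge3m(v)$, and $\dot r>0$ where $r\ge3m_2$.*
4. *$M\to m_2$ as $v\to\infty$, uniformly for bounded $r$.*

*Proof.* The derivative of $m-M$ along a ray is $m'-\gamma(m-M)$, so $m-M\ge0$ and $M$ is nondecreasing. The derivative of $m_2-M$ is at least $-\gamma(m_2-M)$, so this quantity stays positive. This proves 1.

For $r\ge3m(v)$ we have $U(y,M)\le U(y,m)\le\sqrt P$, so $\dot y\le0$. If $r\ge3m_2$, then either $M<m$ or $r>3m$, and one of the two inequalities is strict. This proves 3.

Let $\xi=\partial y/\partial y_0$ and $\zeta=\partial M/\partial y_0$, where $y_0=1/r_0$. They solve the linearization of (9), with initial values 1 and 0. The off-diagonal coefficients of this linear system are

$$
\frac{\partial\dot y}{\partial M}=UU_M>0,\qquad \frac{\partial\dot M}{\partial y}=(m-M)\,\gamma_y\ge0 .
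$$

The system is thus cooperative [14]. After the diagonal terms are removed by positive integrating factors, every term of its Picard series is nonnegative. Hence $\xi>0$ and $\zeta\ge0$ at all times, which gives $\partial r/\partial r_0>0$ and statement 2.

By (4), $\dot r<f/2$, so rays cross the horizon only inward and transversally. Until it crosses, a ray has $y\le1/2m_1$ and $\dot y\ge-y^2/2$, so it cannot cease to exist. By 3, rays with large $r_0$ stay at large $r$. The rays still in the exterior at time $v$ therefore form a half-line $r_0\ge r_0(v)$, which is mapped diffeomorphically onto $r\ge r_H(v)$.

Finally, fix $R\ge3m_2$. By 3, a ray that is in $r\le R$ at time $v$ has always been there, so $\gamma\ge\gamma_R>0$ along it. Integrating (9) from $v/2$ to $v$ gives $m_2-M\le(m_2-m_1)e^{-\gamma_Rv/2}+d(v/2)$. This proves 4. ∎

The method of characteristics now gives a smooth solution $S$ of (3) on the whole exterior. Its initial value $S_0(r)$ has $\partial_rS_0=p_0=y^2/U(y,m_1)$.

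We keep the notation $r_0(v)$ for the starting radius of the ray that reaches the horizon at time $v$. By statement 3, $r_0(v)<3m_2$. We call $M_H(v)$ the mass that this ray remembers on arrival, and we set

$$
\nu(v)=\frac12\,U\!\left(\frac1{r_H},M_H\right)=\frac{(q-1)^2(q+2)}{4\sqrt{27}\,M_H},\qquad q=\sqrt{1+\frac{6M_H}{r_H}}. \tag{10}
$$

For a constant mass, $\nu=\lambda(m)$.

## III. Scalar and electromagnetic ringing

The perturbation equation of [3], written in the coordinates (1), is

$$
\mathcal L\psi\equiv2\psi_{vr}+(f\psi_r)_r-V\psi=0,\qquad V=\frac{\ell(\ell+1)}{r^2}+\frac{2\sigma m(v)}{r^3}. \tag{11}
$$

Here $\sigma=1$ for scalar and $\sigma=0$ for electromagnetic fields. For $\ell\ge2$ our proofs also cover $\sigma=-3$, which describes axial gravitational waves with no matter perturbation [6].

The derivative along outgoing radial light rays is $D=\partial_v+\frac f2\partial_r$. For a complex solution we define the instantaneous horizon frequency by

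$$
\omega_H(v)=i\,\frac{D\psi}{\psi}\bigg|_{r=r_H(v)} .
$$

This is the quantity estimated by the local fits of [3]. We put $J=\ell+\frac12$ and $\lambda_i=\lambda(m_i)$.

As initial data we take the large-ℓ profile of the $n$-th overtone of the hole of mass $m_1$. Evaluate $q$ and $\dot r$ for that constant mass, and define

$$
Z(r)={\rm sign}(q-\sqrt3)\,e^{W(q)/\sqrt{27}},\qquad A_n=Z^n\left(-\frac{\partial_rZ}{\lambda_1p_0}\right)^{1/2}.
$$

By (7), $Z$ is smooth, has a simple zero at $r=3m_1$, and satisfies $\dot r\,\partial_rZ=\lambda_1Z$. It follows that $\partial_rZ<0$, so $A_n$ is real and smooth. We prescribe

$$
\psi(0,r)=\chi(r)\,A_n(r)\,e^{iJS_0(r)}, \tag{12}
$$

where the smooth real cutoff $\chi$ equals 1 up to some radius $R>3m_2$ and vanishes at large $r$. We allow no incoming radiation, so $\psi=0$ beyond an outgoing radial ray. This characteristic problem has a unique smooth solution.

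**Theorem 1.** *Fix $n$ and $T$, and let $z(v)=Z(r_0(v))$. As $\ell\to\infty$, uniformly for $0\le v\le T$, the field on the horizon is*

$$
\psi=z^n\left(\frac{-z'}{\lambda_1\nu}\right)^{1/2}\exp\left[iJS_0(r_H(0))-iJ\int_0^v\nu\,dv'\right]+O(J^{-1}). \tag{13}
$$

*Away from the zeros of $z^n$,*

$$
\omega_H=J\nu+i\,\frac{d}{dv}\left[n\ln|z|+\frac12\ln\frac{-z'}{\nu}\right]+O(J^{-1}). \tag{14}
$$

*A static observer at $3m_2\le r\le R$ measures ${\rm Re}\,(i\psi_v/\psi)=JE(v,r)+O(J^{-1})$, away from the zeros of the leading amplitude.*

For a constant mass $z\propto e^{-\lambda_1v}$, and (14) reduces to the standard spectrum $\lambda_1[J-i(n+\frac12)]$.

*Proof.* Since $\ell(\ell+1)=J^2-\frac14$ and $S$ solves (3), we have $\mathcal L(e^{iJS}a)=e^{iJS}(iJ\,\mathcal Ta+\mathcal Qa)$, where

$$
\mathcal Ta=2p\,\dot a+[\,p_v+(p\dot r)_r\,]\,a,\qquad \mathcal Qa=2a_{vr}+(fa_r)_r+\left(\frac1{4r^2}-\frac{2\sigma m}{r^3}\right)a .
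$$

We solve $\mathcal Ta_0=0$ and $\mathcal Ta_{k+1}=i\mathcal Qa_k$ along the rays. The initial values are $\chi A_n$ for $a_0$ and zero for the others. By Proposition 1, the $a_k$ are smooth on the exterior, and their supports are bounded for $v\le T$. The remainder

$$
e=\psi-e^{iJS}\sum_{k=0}^4J^{-k}a_k
$$

has zero initial data and satisfies $\mathcal Le=F=O(J^{-4})$. Both $e$ and $F$ are supported in a bounded region independent of $J$.

We need an estimate for $e$ that is uniform in $J$, and we use a weighted multiplier of the kind introduced in [15]. Multiplying the equation by $r^2\bar e_r$ and taking the real part gives

$$
\partial_v\big(r^2|e_r|^2\big)+\tfrac12\partial_r\big(r^2f|e_r|^2-r^2V|e|^2\big)=(r-3m)|e_r|^2+\frac{\sigma m}{r^2}|e|^2+r^2\,{\rm Re}\,(\bar e_rF).
$$

The right side does not contain $\ell(\ell+1)$. Let $\mathcal E(v)=\int_{r_H}^\infty r^2|e_r|^2dr$, so that $|e|^2\le\mathcal E/r$ by the Cauchy–Schwarz inequality. Integrate the identity over $r\ge r_H$. The boundary terms in $|e_r|^2$ cancel because $r_H'=f/2$. The remaining boundary term is $\frac12r^2V|e|^2\ge0$, on the left side. Hence

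$$
\mathcal E'\le C\,\mathcal E+\int r^2|F|^2dr ,
$$

with $C$ independent of $J$. Gronwall's inequality gives $e=O(J^{-4})$.

The equation for $e$ can also be written in the two forms

$$
De=-\frac12\int_r^\infty(Ve+F)\,dr',\qquad 2De_r+f_re_r=Ve+F .
$$

They show that $De$ and $e_r$, and hence $e_v$, are $O(J^{-2})$. Where $a_0\neq0$, we may therefore differentiate the expansion:

$$
i\frac{D\psi}{\psi}=-J\,DS+i\frac{Da_0}{a_0}+O(J^{-1}).
$$

The same holds with $\partial_v$ in place of $D$. By (3), $-DS=\Omega/2$ and $-S_v=E$, and $a_0$ is real.

It remains to find $a_0$ on the horizon. The equation $\mathcal Ta_0=0$ is the conservation law $(pa_0^2)_v+(p\dot ra_0^2)_r=0$. Thus $pa_0^2\,\partial r/\partial r_0=p_0\chi^2A_n^2$, with the right side evaluated at $r_0$. Differentiating $r(v;r_0(v))=r_H(v)$ gives

$$
\frac{\partial r}{\partial r_0}\,r_0'=\frac f2-\dot r=\frac{\nu}{p}.
$$

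In particular $r_0'>0$. Since $\chi=1$ at $r_0(v)$, we obtain $\nu a_0^2=p_0A_n^2r_0'=-z^{2n}z'/\lambda_1$. This proves (13) and (14). ∎

Corrections of order $J^{-1},J^{-2},\dots$ to the amplitude in (12) only change the initial values of $a_1,a_2,\dots$, so they do not affect the theorem.

We can now study the inertial effect through $\nu$ and $E$. The frequency goes from near $J\lambda_1$ down to $J\lambda_2$, so an overshoot means $\nu<\lambda_2$.

**Theorem 2.** *For every mass function of Section II the following hold.*

1. *The horizon frequency tends to $\lambda_2$, and at all times*

$$
\frac{3(q_*-1)(q_*+2)}{4(q_*+1)}\,\lambda_2\le\nu(v)\le\lambda\!\left(\frac{r_H(v)}2\right)\le\lambda(m(v)),\qquad q_*=\sqrt{1+\frac{3m_1}{m_2}}. \tag{15}
$$

*For given $m_1$ and $m_2$, the lower bound cannot be improved.*

2. *If $m=m_2$ for $v\ge v_2$, then $\nu(v)<\lambda_2$ for all $v\ge v_2$, however slow the accretion was.*

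3. *At any fixed $r\ge3m_2$, $E$ decreases monotonically from $\lambda_1$ to $\lambda_2$ and is never below $\lambda(m(v))$.*

*Proof.* The limit of $\nu$ follows from $M_H\to m_2$ and $r_H\to2m_2$. The function $U$ increases in both arguments, and $m_1\le M_H\le m\le r_H/2\le m_2$. Therefore

$$
U(1/2m_2,\,m_1)\le2\nu\le U(1/r_H,\,r_H/2),
$$

which is (15). Now let the whole accretion take place during $[0,\delta]$. Since $r_H'\le\frac12$, we have $r_H(0)\ge2m_2-\delta/2$, while $M_H(0)=m_1$. So $\nu(0)$ tends to the lower bound as $\delta\to0$.

In case 2, $r_H=2m_2$ and $M_H<m_2$ for $v\ge v_2$. Hence $2\nu<U(1/2m_2,m_2)=2\lambda_2$.

For 3, recall that $\Omega\le U(y,m)\le\sqrt P$ in this region. The expression (4) for $E$ decreases with $\Omega$ in that range, so $E\ge\lambda(m)$. As a function of $y$ and $M$,

$$
E=\lambda(M)-\frac{(m-M)\,y^3}{U(y,M)} .
$$

It is nonincreasing in $y$ because $\eta<3$, and nonincreasing in $M$ by the previous observation. Since $M$ is nondecreasing in $y$, the field $E(v,y)$ has $\partial_yE\le0$. With $\dot E\le0$ and $\dot y\le0$, we get $\partial_vE=\dot E-\dot y\,\partial_yE\le0$. The limit follows from $M\to m_2$. ∎

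For the masses $m_1=0.5$ and $m_2=0.65$ used in [3], the sharp lower bound is $0.83\,\lambda_2$. For $m_2\gg m_1$ it behaves as $(27m_1/16m_2)\lambda_2$.

The full time profile has a closed form when the mass changes little. Let $m=\bar m+\delta m(v)$ and $\kappa=1/4\bar m$. Since $\eta=27/16$ at $q=2$, Eqs. (8) and (10) give, at first order,

$$
\frac{\delta\nu}{\nu}=-\frac{27}{16}\,\frac{\delta r_H}{2\bar m}+\frac{11}{16}\,\frac{\delta M_H}{\bar m}. \tag{16}
$$

The difference $m-M$ is already of first order, so we may evaluate $\gamma$ on the unperturbed ray. At a time $w$ before it reaches the horizon, this ray is at the point $q(w)\in(\sqrt3,2]$ given by $w=\bar m\,[W(2)-W(q)]$. By (6) and (9),

$$
\frac{\gamma}{\dot q}=\frac{3(q+1)^2(q^2+2q-1)}{(q+2)(q^2-3)(q^2+2q+3)}=\frac{d}{dq}\ln\frac{(q^2-3)(q^2+2q+3)}{q+2}.
$$

Therefore

$$
\frac{11}{16}\,e^{-\int_0^w\gamma\,dw'}=\frac{(q^2-3)(q^2+2q+3)}{4(q+2)}=\frac{(q-1)(q+1)^3}{4(q+2)}-1. \tag{17}
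$$

We take $\delta r_H$ from (2) and $\delta M_H$ from (9), and insert them in (16). With $\bar m=m_1$, the result is

$$
\frac{\delta\nu}{\nu}=-\frac1{\bar m}\int_0^\infty g(v-v')\,m'(v')\,dv',\qquad
g(w)=\begin{cases}\dfrac{27}{16}\,e^{\kappa w},&w\le0,\\[3mm]\dfrac{(q-1)(q+1)^3}{4(q+2)},&w\ge0.\end{cases} \tag{18}
$$

The function $g$ is the response to a thin shell. It starts to rise before the shell arrives, reaches $27/16$ times the adiabatic value when the shell crosses the horizon, and then decreases to 1. The excess $g-1$ is asymptotically proportional to $e^{-\lambda(\bar m)w}$.

Equation (18) also holds for a small $\delta m$ of either sign in (1), since $\xi$ stays positive on a bounded time interval by continuity. A small mass decrease thus gives the mirror image of the curve.

We shall need two integrals of $g$, both elementary by (6):

$$
G(w)=\int_w^\infty(g-1)\,dw'=\frac{9\bar m\,(q^2-3)}{(q-1)(q+2)},\qquad G(0)=\frac94\,\bar m,
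$$

$$
b=\frac1{\bar m^2}\int_0^\infty G\,dw=\int_{\sqrt3}^2\frac{324\,dq}{(q-1)^3(q+2)^2}=9\sqrt3-9+12\ln\frac{5+3\sqrt3}{8}=9.499\ldots
$$

For a slowly varying mass, long after $v=0$, a Taylor expansion of $m'$ in (18) gives

$$
\frac{\delta\nu}{\nu}=-\frac{\delta m}{\bar m}-9\,m'-(27-b)\,\bar m\,m''+\cdots \tag{19}
$$

The coefficient $-9$ agrees with the constant-rate result, Eq. (41) of [7], which was obtained by a different method. The next term is the coefficient of $m''$, which a constant rate cannot determine.

We turn to the onset of the overshoot when the accretion never quite stops. With $\bar m=m_2$, define

$$
\Phi(s)=\frac{27}{16}\,\frac{s}{\kappa+s}+s\int_0^\infty[g(w)-1]\,e^{sw}\,dw. \tag{20}
$$

This function increases from 0 to ∞ on $0\le s<\lambda_2$. So there is a unique $s_c$ with $\Phi(s_c)=1$, and $m_2s_c$ is a pure number.

**Theorem 3.** *Suppose that $m_2-m(v)=Ce^{-sv}[1+o(1)]$ as $v\to\infty$, with $C,s>0$ and any ratio $m_2/m_1$. If $s<\lambda_2$, then*

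$$
\frac{\nu(v)}{\lambda_2}-1=\frac{C}{m_2}\,e^{-sv}\,[\,1-\Phi(s)+o(1)\,]. \tag{21}
$$

*If $s\ge\lambda_2$, then $e^{sv}(\nu-\lambda_2)\to-\infty$. The frequency therefore approaches its final value from above when $s<s_c$, and overshoots when $s>s_c$. The threshold satisfies*

$$
0.107<m_2s_c<0.117 .
$$

*Proof.* Put $d_M=m_2-M_H$. By (8) and the mean value theorem,

$$
m_2\left(\frac{\nu}{\lambda_2}-1\right)=\left[\frac{27}{16}+o(1)\right]d_H-\left[\frac{11}{16}+o(1)\right]d_M. \tag{22}
$$

Dominated convergence in (2) gives $e^{sv}d_H\to C\kappa/(\kappa+s)$.

Let $\gamma_v(w)$ be the rate at time $v-w$ on the ray that reaches the horizon at time $v$. Integrating (9), we have

$$
d_M=(m_2-m_1)\,e^{-\int_0^v\gamma_v}+\int_0^v\gamma_v(w)\,e^{-\int_0^w\gamma_v}\,d(v-w)\,dw. \tag{23}
$$

As $v\to\infty$, $m$ and $M$ tend to $m_2$ and $r_H$ tends to $2m_2$. By continuous dependence in (9), $\gamma_v(w)$ converges to the rate appearing in (17), uniformly for bounded $w$.

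All these rays stay in $2m_1\le r<3m_2$. So $\gamma_v$ is bounded above, and $\gamma_v\ge\gamma(1/3m_2,M)$. For any $\epsilon>0$, this lower bound exceeds $\lambda_2-\epsilon$ after a time that does not depend on the ray, by Proposition 1. Hence

$$
e^{-\int_0^w\gamma_v}\le C_\epsilon\,e^{-(\lambda_2-\epsilon)w}\qquad(0\le w\le v).
$$

For $s<\lambda_2$ we may therefore apply dominated convergence to (23). With (17), this gives

$$
\frac{11}{16}\,e^{sv}d_M\to-C\int_0^\infty\frac{dg}{dw}\,e^{sw}\,dw=C\left[\frac{11}{16}+s\int_0^\infty(g-1)\,e^{sw}\,dw\right].
$$

Substitution in (22) proves (21). For $s\ge\lambda_2$ the integral diverges, and Fatou's lemma gives $e^{sv}d_M\to\infty$.

To locate $s_c$, set $m_2=1$ and integrate (20) by parts:

$$
\Phi(s)=\frac{27s}{4+16s}+\frac{9s}{4}+s^2\int_0^\infty G\,e^{sw}\,dw .
$$

The decay rate $-d\ln G/dw=(q-1)(q^2+2q+3)/36$ lies between $\lambda_2=1/\sqrt{27}$ and $k=11/36$. Thus $Ge^{\lambda_2w}$ decreases and $Ge^{kw}$ increases. Chebyshev's integral inequality, with the weights $e^{-\lambda_2w}$ and $e^{-kw}$, gives

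$$
\frac{bk}{k-s}\le\int_0^\infty G\,e^{sw}\,dw\le\frac{b\lambda_2}{\lambda_2-s}.
$$

These bounds yield $\Phi(0.107)<0.992$ and $\Phi(0.117)>1.011$. ∎

At first order in the mass change, the same number controls all times. If $m'\le s\,d$ throughout, then $d\,e^{sv}$ is nondecreasing. The linearized forms of (2), (22) and (23) then give $\nu/\lambda_2-1\ge[1-\Phi(s)]\,d/m_2$. So there is no overshoot at any time when $s\le s_c$.

The profile $\tanh\rho(v-v_1)$ used in [3] satisfies this hypothesis, and that of Theorem 3, with $s=2\rho$. Their two smooth accreting runs have $m_2s=0.104$ and $m_2s=1.04$. They report the inertial effect only in the second, in line with the threshold, although they use $\ell=2$. The threshold does not involve the amplitude of the mass change, so it cannot be expressed as a condition on the size of $m''$.

Theorem 1 also answers the question about overtones. The function $\nu$ does not depend on $n$, so at large ℓ and fixed $n$ the overshoot is not attenuated. The damping changes more radically.

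**Corollary.** *At leading order, the horizon signal of the $n$-th overtone is $z(v)^n$ times that of the fundamental mode. The function $z$ decreases to a finite, strictly negative limit. Any accretion therefore makes the overtone signal asymptotically proportional to the fundamental one.*

*Proof.* The first statement is (13). Since $r_0(v)$ increases and stays below $3m_2$, it suffices to show that it eventually exceeds $3m_1$. If $r_H(0)\le3m_1$, follow the ray with $r_0=3m_1$. The quantity $x=3My$ starts at 1 and obeys

$$
\dot x=3MU\,[U-\lambda(M)]+3y\,(My^2+\gamma)(m-M).
$$

The first term has the sign of $x-1$. The second is nonnegative, and it is positive at some time because $m$ is not constant. So $x$ exceeds 1 and from then on grows at a rate bounded below. In the exterior $x\le3/2$, so this ray crosses the horizon in finite time. ∎

This is a nonperturbative form, at large ℓ, of the mode mixing discussed in [5,6].

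Finally, the rising part of the response can be found exactly, with no large-ℓ limit.

**Theorem 4.** *Let $m=m_1$ for $v\le v_1$. Let $\psi=e^{-i\omega v}u(r)$ be, in that region, any QNM of the initial hole with ${\rm Re}\,\omega>0$. Put $\kappa=1/4m_1$ and $r_H=2m_1(1+\varepsilon)$. For $v\le v_1$, wherever $u(r_H)\ne0$,*

$$
\omega_H=\omega+\frac{if\,u_r}{2u}\bigg|_{r_H(v)}=\omega-\varepsilon\,\Theta\,(\bar\omega-i\kappa)+O(\varepsilon^2),\qquad \Theta=\frac{\ell(\ell+1)+\sigma}{|4m_1\omega+i|^2}, \tag{24}
$$

*where $\bar\omega$ is the complex conjugate of $\omega$. Suppose that the accretion lasts a time $\tau<4m_1\ln\Theta$. Then, for small enough $m_2-m_1$, ${\rm Re}\,\omega_H(v_1)$ is already below the final value $(m_1/m_2)\,{\rm Re}\,\omega$.*

*Proof.* The first equality is the definition of $\omega_H$. The function $u$ is analytic at $r=2m_1$, and $u(2m_1)\neq0$ because ${\rm Re}\,\omega\ne0$. At that point (11) gives

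$$
\frac{u_r}{u}=\frac{\ell(\ell+1)+\sigma}{2m_1(1-4im_1\omega)} .
$$

With $f=\varepsilon+O(\varepsilon^2)$ this proves (24).

Let $\Delta=(m_2-m_1)/m_1$. Using $r_H\ge2m_1$ in (2), we find $\Delta e^{-\kappa\tau}\le\varepsilon(v_1)\le\Delta$. Hence

$$
\frac{{\rm Re}\,\omega_H(v_1)}{{\rm Re}\,\omega}\le1-\Theta e^{-\kappa\tau}\Delta+O(\Delta^2),
$$

while $m_1/m_2=1-\Delta+O(\Delta^2)$. The claim follows because $\Theta e^{-\kappa\tau}>1$. ∎

The factor $\Theta$ tends to $27/16=1.6875$ as $\ell\to\infty$, which is an independent check of (18). The standard $\ell=2$ fundamental frequencies [1] give the following ratios of the shift (24), for a thin shell, to the adiabatic shift.

| Field | $m_1\omega$ | Real part, $\Theta$ | Damping, $\Theta\,(\kappa/\lvert{\rm Im}\,\omega\rvert-1)$ |
|---|---|---|---|
| scalar | $0.4836-0.0968i$ | 1.70 | 2.7 |
| electromagnetic | $0.4576-0.0950i$ | 1.61 | 2.6 |

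So both parts of the frequency overshoot for the modes studied in [3], and $\Theta$ is already within 5% of its large-ℓ value. At fixed ℓ and high $n$ one has $4m_1\omega\sim-in$ [16]. Then $\Theta$ falls as $n^{-2}$, and this part of the effect is suppressed.

## IV. Final remarks

The inertial effect has two sources. The event horizon grows before the matter arrives. The wave that reaches it afterwards still carries the imprint of a smaller mass. Equations (9), (10) and (14) combine the two for an arbitrary accretion history.

The frequency of a time-dependent hole also depends on where it is read. At large ℓ, the same wave can overshoot on the horizon while it changes monotonically for every static observer outside the final photon sphere. Horizon data should therefore not be used directly as templates for distant signals during accretion.

Our results have definite limits. Theorems 2 and 3 and the Corollary concern the limit $\ell\to\infty$ taken at fixed $v$. At fixed ℓ the late-time tail eventually hides the ringing, and the only exact statement we have proved there is Theorem 4, which covers the time before the matter arrives. We have not treated the outgoing Vaidya metric, or large mass losses, for which the argument that excludes ray crossing fails. A comparison with simulations should use the phase of the complex field, since at low ℓ a fit over several cycles averages over the peak of (18).
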